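\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\C}{\hat{\mathcal{C}}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\psel}{p_{\mathrm{sel}}}

\title{Selective inference for $k$-means clustering\\
with unknown covariance and unrestricted means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study tests of whether two clusters found by $k$-means have the same average
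population mean. Existing finite-sample tests of this hypothesis need a known
covariance matrix. Those that allow an unknown one test the stricter hypothesis
that all observations in the two clusters share a single mean. We give a
$p$-value that controls the selective Type I error for the original hypothesis,
in any dimension, with the mean and covariance matrices otherwise unrestricted.
It conditions on the clustering only through the two tested clusters, and it
applies to any procedure based on Euclidean distances. For Lloyd's algorithm it
is NP-hard to evaluate, as is the ``ideal'' $p$-value of Chen and Witten, but a
lattice version is equally valid and cheap to compute. We prove a non-asymptotic
power bound for both versions, and show that at bounded signal strength its rate
cannot be improved, even when the covariance is known.
\end{abstract}

\noindent\textit{Keywords:} Clustering; Nuisance parameter; Post-selection
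inference; Type I error; Unknown covariance.

\section{Introduction}

An analyst who has clustered a data set often goes on to ask whether two of the
clusters differ in mean. A classical two-sample test is then invalid, because
the clusters were chosen to look different. We consider this problem for
$n\ge3$ observations and $q\ge1$ features, under the model
\begin{equation}\label{eq:model}
X\sim\mathcal{MN}_{n\times q}(\mu,I_n,\Sigma).
\end{equation}
That is, the rows $X_i\sim\cN(\mu_i,\Sigma)$ are independent. Both $\mu$ and the
positive definite matrix $\Sigma$ are unknown. For two estimated clusters $\C_1$
and $\C_2$, the null hypothesis is
\begin{equation}\label{eq:null}
H_0:\ \mu^\top\nu=0_q,\qquad
\nu_i=1\{i\in\C_1\}/|\C_1|-1\{i\in\C_2\}/|\C_2| .
\end{equation}
Fix this pair, and let $\cA\subseteq\R^{n\times q}$ be the set of data sets on
which it would be tested. A $p$-value $p$ controls the selective Type I error
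\citep{FST} if
\begin{equation}\label{eq:valid}
\pr(p\le\alpha\mid X\in\cA)\le\alpha
\quad\text{for all }\alpha\in(0,1)\text{ and all }(\mu,\Sigma)\text{ satisfying }H_0 .
\end{equation}

For known $\Sigma$, \citet{GBW} constructed such a $p$-value for hierarchical
clustering, and \citet{CW} did so for $k$-means. The latter test conditions on
every intermediate assignment made by Lloyd's algorithm. Its authors leave open
how to compute the ``ideal'' $p$-value, which conditions only on the final
assignment. Plugging in an estimate of the noise level or covariance gives
asymptotic guarantees under further assumptions \citep{GBW,CW,GD}.

Finite-sample results for an unknown covariance have come at the cost of changing
the hypothesis. \citet{YB} treat $\Sigma=\sigma^2I_q$ with $\sigma$ unknown, and
\citet{YH} extend their test to several pairs of $k$-means clusters. The closest
work to ours is that of \citet{CG}, who allow any $\Sigma$ and any clustering
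algorithm, and who obtain valid Monte Carlo $p$-values without conditioning on
intermediate assignments. These methods replace \eqref{eq:null} by
\begin{equation}\label{eq:strict}
H_0':\ \mu_i=\mu_{i'}\ \text{ for all }i,i'\in\C_1\cup\C_2 .
\end{equation}
Rejecting $H_0'$ does not establish that the two clusters differ on average,
since $H_0'$ also fails when one of them is internally heterogeneous. The
obstacle to testing $H_0$ is well known. With unrestricted means and an unknown
variance, conditioning on the sufficient statistics for the nuisance parameters
leaves only two points of the sample space \citep[Section~4]{FST}.

In this paper we test $H_0$ itself, with $\Sigma$ unknown. We do not try to
eliminate the nuisance parameters. We instead choose a curve through the data
along which a reflection symmetry of $k$-means forces them to make the test
conservative. This gives \eqref{eq:valid} for all $n$, $q$ and numbers of
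clusters (Theorem~\ref{thm:main}). To our knowledge it is the first nontrivial
finite-sample test of $H_0$ after clustering with unknown noise level, even for
spherical $\Sigma$. We also answer the computational question of \citet{CW}
negatively in the worst case (Theorem~\ref{thm:hard}), give an efficient valid
substitute (Theorem~\ref{thm:lattice}), and bound the Type II error
(Theorem~\ref{thm:power}). All proofs are in the Appendix.

Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the Frobenius norm
of a matrix, $\dir(a)=a/\|a\|$ with $\dir(0)=0$, and $1_n$ is the vector of ones.
Statistics defined from a realization $x$ keep their names when evaluated at
$X$. We assume that $\cA$ is a Borel set of positive Lebesgue measure.

\section{Selective inference for $k$-means clustering with unknown covariance}

\subsection{Lloyd's algorithm and distance-based selection}

Lloyd's algorithm \citep{Lloyd} takes $K$ of the observations as initial
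centroids and assigns each observation to the nearest one. It then alternates
between replacing each centroid by the mean of its cluster and reassigning the
observations, until nothing changes or $T$ iterations have been made. We treat
the random seed as fixed, and write $\mathcal{C}(x)$ for the output partition.
Our default selection event is $\cA=\{x:\C_1,\C_2\in\mathcal{C}(x)\}$. We need
only one property of it.

\begin{definition}
The event $\cA$ is \emph{distance-based} if whether $x\in\cA$ is determined by
the distances $\|x_i-x_{i'}\|$, $1\le i,i'\le n$.
\end{definition}

The distance from an observation to an average of observations is a function of
the pairwise distances, so Lloyd's algorithm has this property. So do its
variants with multiple restarts or $k$-means++ seeding, and Euclidean
hierarchical clustering. Distances may also be used to choose $K$ or the pair to
be tested. Finally, the data may first be projected on their leading principal
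components, or whitened by a ridge-regularized sample covariance matrix as in the
data analyses of \citet{CW}, provided that this step is counted as part of the
procedure. Standardizing each feature separately is not covered.

\subsection{A test of \eqref{eq:null}}

Let $v=\dir(\nu)$ and $m=n-2$. Let $\Gamma$ be an $n\times m$ matrix whose
columns are an orthonormal basis for the orthogonal complement of $1_n$ and $v$.
Define
\begin{equation}\label{eq:stats}
z=x^\top v,\qquad \phi=\|z\|,\qquad d=\dir(z),\qquad y=\Gamma^\top x\,d\in\R^m .
\end{equation}
Thus $d$ points from one centroid to the other. After the observations are
projected on $d$, the quantity $\phi^2$ is the sum of squares explained by the
contrast, and $\|y\|^2$ is the residual sum of squares. Put
\[
R=\phi^2/\|y\|^2,\qquad u=\log(1+R),\qquad \rho^2=\phi^2+\|y\|^2 .
\]
For $s>0$, define the perturbed data
\begin{equation}\label{eq:curve}
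x'(s)=x+\Big[\big\{\rho(1-e^{-s})^{1/2}-\phi\big\}\,v
+\big(\rho e^{-s/2}-\|y\|\big)\,\Gamma\,\dir(y)\Big]d^\top .
\end{equation}
Then $x'(u)=x$. Increasing $s$ moves the two centroids apart and shrinks the
residuals along $d$, keeping $\rho$ fixed. Coordinates orthogonal to $d$ do not
move. Our $p$-value is
\begin{equation}\label{eq:p}
\psel=\frac{\int_{\cS\cap[u,\infty)}w(s)\,ds}{\int_{\cS}w(s)\,ds},\qquad
\cS=\{s>0:x'(s)\in\cA\},\qquad w(s)=e^{-ms/2}(1-e^{-s})^{q/2-1}.
\end{equation}
Equivalently, we refer $mR/q$ to a truncated $F_{q,m}$ distribution. Truncated
$F$-tests appear in \citet{LT} and \citet{YB}; what differs here is the statistic
and the curve.

\begin{theorem}\label{thm:main}
Suppose that $X$ follows \eqref{eq:model} and that $\cA$ is distance-based. For
every $\mu$ with $\mu^\top\nu=0_q$, every positive definite $\Sigma$, and every
$\alpha\in(0,1)$,
\[
\pr(\psel\le\alpha\mid X\in\cA)\le\alpha .
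\]
Equality holds if all rows of $\mu$ are equal and $\Sigma=\sigma^2I_q$. In
particular, the test has size exactly $\alpha$.
\end{theorem}

The theorem places no restriction on $q$, which may exceed $n$. It rests on two
observations. First, given $d$ and the coordinates orthogonal to $d$, the
variables $\phi$ and $y$ have the \emph{same} unknown scale
$(d^\top\Sigma^{-1}d)^{-1/2}$. Everything else about $(\mu,\Sigma)$ enters through
the mean of $y$. Second, reflecting the data in the hyperplane orthogonal to $d$
preserves distances, so we need not condition on the sign of $d$. Averaging over
that sign makes the null density of $u$ proportional to
\[
w(s)\cosh(ae^{-s/2})\,1\{s\in\cS\}
\]
for an unknown $a\in\R$. The middle factor is nonincreasing in $s$ for every $a$,
so $a=0$ is least favourable. This last step is an instance of what \citet{Sood}
calls selective dominance.

\section{Computation of the selective $p$-value}

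Along the curve \eqref{eq:curve}, each comparison made by Lloyd's algorithm is a
quadratic inequality in $(e^s-1)^{1/2}$; see \eqref{eq:gram} in the Appendix.
Hence $\cS$ is a finite union of intervals, and it can be found by sweeping along
the curve as in \citet{DT}. The sweep may have to cross very many intervals. Our
next result shows that, unless $\mathrm{P}=\mathrm{NP}$, no method is always
efficient.

For known $\Sigma=\sigma^2I_q$, let $p_{\mathrm{ideal}}$ denote the ideal
$p$-value of \citet{CW}. It is the upper tail probability at $\phi$ of the
$\sigma\chi_q$ distribution, truncated to those $\phi'>0$ for which Lloyd's
algorithm makes the same final assignment on $x+(\phi'-\phi)vd^\top$ as on $x$.

\begin{theorem}\label{thm:hard}
Fix a rational $\alpha\in(0,1/2)$ and let $K=2$. Given a rational matrix $x$, the
indices of the initial centroids, and $T$ in unary, it is NP-hard to distinguish
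$\psel\le\alpha$ from $\psel\ge1-\alpha$. The same holds for
$p_{\mathrm{ideal}}$, with a rational $\sigma^2$ as part of the input.
\end{theorem}

In the proof, Lloyd's algorithm reads the binary digits of the position on the
curve and checks whether they solve a subset sum problem. The idea of simulating
circuits by Lloyd's algorithm is due to \citet{RW}. The dimension grows with the
instance in our construction.

A valid test does not require evaluating \eqref{eq:p}. Fix $h>0$ and
$J\in\{0,1,\ldots,\infty\}$. For integers $j>-u/h$, put $s_j=u+jh$. Let
$b_j=1\{x'(s_j)\in\cA\}$ for $j\le J$, and $b_j=1$ for $j>J$. Define
\begin{equation}\label{eq:lattice}
p_{h,J}=\sum_{j\ge0}b_jw(s_j)\Big/\sum_{j>-u/h}b_jw(s_j).
\end{equation}

\begin{theorem}\label{thm:lattice}
Under the assumptions of Theorem~\ref{thm:main}, $p_{h,J}$ satisfies
\eqref{eq:valid} for every $h$ and $J$. Computing it takes at most $u/h+J$
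further runs of the clustering procedure.
\end{theorem}

The terms with $j>J$ form an explicit, geometrically convergent series that
involves no clustering. Section~\ref{sec:power} shows that $h=1/m$ suffices for
our power guarantee. With this choice and $J\le m$, the runs of Lloyd's algorithm
cost $O\{n^2KTq(1+u)\}$ operations in total. If $q\ge2$, the sums in
\eqref{eq:lattice} are Riemann sums of bounded functions, and for Lloyd's
algorithm $p_{h,\infty}\to\psel$ as $h\to0$.

Rerunning a black-box procedure along a line goes back at least to \citet{MTT}.
Retaining the observed point so that an approximate $p$-value stays valid is the
idea of \citet{BC} and \citet{Harrison}, and \citet{CG} use it to test $H_0'$.

\section{Extensions}

\subsection{Clustering after whitening}

When $\Sigma$ is not spherical, $\psel$ can be conservative even if all means are
equal. This loss can be avoided when $\cA$ is \emph{affine invariant}, that is,
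unchanged by $x\mapsto xB+1_nb^\top$ for every invertible $B$ and every $b$. An
example is $k$-means applied after whitening by the sample covariance matrix.

\begin{proposition}\label{prop:affine}
Suppose that $n\ge q+2$ and that $\cA$ is affine invariant. Replace $y$ by its
least squares residual on the columns of $\Gamma^\top x(I_q-dd^\top)$, and replace
$m$ by $n-q-1$ in $w$. Then $\psel$ and $p_{h,J}$ satisfy \eqref{eq:valid}. If all
rows of $\mu$ are equal, then $\psel$ is uniform given $X\in\cA$, for every
$\Sigma$.
\end{proposition}

Now $R=z^\top(x^\top\Gamma\Gamma^\top x)^{-1}z$. For $K=2$ this is a multiple of
Hotelling's $T^2$, the statistic that \citet{CG} use for $H_0'$.

\subsection{Spherical covariance matrix}

If $\Sigma=\sigma^2I_q$, we can use many more residual degrees of freedom, and
keep the other centroids out of the denominator of $R$. Fix a partition
$\C_1,\ldots,\C_K$ with $K<n$, and let $\cA$ be a distance-based event on which
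it is the output. Choose $\Gamma=(\Gamma_B,\Gamma_W)$ so that the $K-2$ columns of
$\Gamma_B$ are constant on each cluster, and the $n-K$ columns of $\Gamma_W$ sum
to zero on each cluster. Let $P$ be the projection of $\R^q$ onto the orthogonal
complement of the row space of $\Gamma_B^\top x$.

\begin{proposition}\label{prop:spherical}
Suppose that $q\ge K-1$. Take $y=\Gamma_W^\top xP$ and $m=(n-K)(q-K+2)$, and in
\eqref{eq:curve} replace $\Gamma\,\dir(y)d^\top$ by $\Gamma_W\dir(y)$. Then
$\psel$ and $p_{h,J}$ satisfy \eqref{eq:valid} for all $\mu$ in $H_0$ and all
$\Sigma=\sigma^2I_q$. If in addition $\mu$ is constant on each cluster, then
$\psel$ is uniform given $X\in\cA$.
\end{proposition}

For $K=2$ this is the test of \citet{YB}. Their test is therefore valid for
$H_0$, and not only for $H_0'$, when there are two clusters and selection is
distance-based.

\section{Power}\label{sec:power}

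\subsection{Conditional power and detection probability}

Following \citet{GBW} and \citet{CW}, we consider the detection probability
$\pr(X\in\cA)$ and the conditional power $\pr(p\le\alpha\mid X\in\cA)$. The next
result bounds the probability of selecting a pair and then failing to reject. It
assumes nothing about the clustering procedure. Let $\zeta=\mu^\top v$ and
$\Lambda=(4+2q+\zeta^\top\Sigma^{-1}\zeta)^{1/2}$.

\begin{theorem}\label{thm:power}
Let $p$ be either $\psel$ in \eqref{eq:p} or $p_{h,J}$ in \eqref{eq:lattice} with
$h\le1/m$. For every $\cA$, $\mu$, $\Sigma$, $\alpha\in(0,1)$ and $r\ge2q/m$,
\[
\pr(X\in\cA,\ p>\alpha)\le\pr(R<r)+\frac{1+4\log(1/\alpha)}{2m}
\Big\{\tfrac52m^{1/2}+\Lambda\big(r^{-1/2}+r^{-1}\big)\Big\}.
\]
\end{theorem}

\begin{corollary}\label{cor:power}
Fix $q$, $\Sigma$ and $\kappa>0$. Suppose that $|\C_1|,|\C_2|\ge\kappa n$, and
that $\max_i\|\mu_i\|\le\delta$ and $\|\mu^\top\nu\|\ge\kappa\delta$ for some
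$\delta\ge1$. Then, for a constant $C$ depending only on $(q,\Sigma,\kappa)$,
\[
\pr(p\le\alpha\mid X\in\cA)\ \ge\ 1-\frac{C\delta\log(e/\alpha)}{n^{1/2}\,\pr(X\in\cA)} .
\]
\end{corollary}

Thus the conditional power tends to one whenever the detection probability is of
larger order than $\delta n^{-1/2}$. This is where it helps to condition only on
the tested pair: any single sequence of intermediate assignments may be far less
likely than the pair itself.

For example, suppose that there are $K$ true clusters, each of size at least
$\kappa n$, whose means have norm at most $\delta$ and are at least $\kappa\delta$
apart. If $\delta/(\log n)^{1/2}\to\infty$, then with probability tending to one
every noise vector is shorter than $\kappa\delta/4$. Lloyd's algorithm then
recovers the true clusters whenever it starts with one centroid in each, which a
uniformly random start does with probability at least $\kappa^K$. Averaging over
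the seed, the conditional power tends to one if also $\delta=o(n^{1/2})$.

\subsection{Limits for any valid test}

At bounded signal strength, no test improves on the rate
$n^{-1/2}\log(1/\alpha)$ for all distance-based events, even if it knows $\Sigma$.

\begin{proposition}\label{prop:lower}
Let $\Sigma=I_q$, $\alpha<1/2$ and $|\C_1|=|\C_2|=n/2$, where
$n\ge\max\{4q^2,\log^2(2\alpha)\}$. There is a distance-based $\cA$ with the
following property. For every test with selective Type I error at most $\alpha$
at $\mu=0$, there is a unit vector $e$ such that, when $\mu_i=e$ on $\C_1$ and
$\mu_i=-e$ on $\C_2$,
\[
\pr(X\in\cA,\ H_0\text{ is not rejected})\ge\frac{\log\{1/(2\alpha)\}}{18\,n^{1/2}} .
\]
\end{proposition}

When $K\ge3$, a distant third cluster can inflate $\|y\|$ in \eqref{eq:stats} and
so reduce power. It is tempting to use only the residuals within
$\C_1\cup\C_2$, as the tests of $H_0'$ do. The following example shows that this
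can destroy validity under $H_0$, and that the loss of power can be unavoidable.

\begin{proposition}\label{prop:three}
Let $n=4$, $q=1$, $\Sigma=\sigma^2$, $K=3$ and $T\ge2$, and start Lloyd's
algorithm from the centroids $x_1,x_2,x_3$. Let $\cA$ be the event that the final
labels are $(2,2,3,1)$, and let $\C_1=\{1,2\}$ and $\C_2=\{3\}$.
\begin{enumerate}
\item[(i)] Under $H_0$, the truncated $F$-test of \citet{YB} for this event has
selective Type I error arbitrarily close to one.
\item[(ii)] Take any test with selective Type I error at most $\alpha$ under $H_0$
for all $\sigma$, and any $\Delta\ge2$. There is a mixture of alternatives, each
with $\sigma=1$, $\mu_1=\mu_2$ and $\zeta\ge\Delta$, under which the detection
probability is at least $0.4$ and the conditional power is at most $21\alpha$.
\end{enumerate}
\end{proposition}

Part (i) does not contradict \citet{YB}, who claim validity only under $H_0'$.
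Its proof also shows that Theorem~\ref{thm:main} is false without the assumption
that $\cA$ is distance-based.

\section{Discussion}

We have shown that the hypothesis \eqref{eq:null} can be tested after $k$-means
clustering in finite samples, with no knowledge of the covariance matrix and no
model for the means. Several questions remain.

Our guarantees are theoretical, and we have not compared the test numerically
with existing ones. When $H_0'$ is the hypothesis of interest, the tests of
\citet{CG} apply to more clustering procedures and may be more powerful, since
$\psel$ is conservative when the means vary or $\Sigma$ is not spherical.
Corollary~\ref{cor:power} is uninformative when the detection probability is very
small, as it is for heavily overlapping clusters, and
Proposition~\ref{prop:lower} matches it only for bounded $\delta$. Finally,
normality is used in an essential way. It would be useful to know whether a
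similar symmetry argument is available for other noise distributions.

\begin{thebibliography}{99}

\bibitem[Besag and Clifford(1989)]{BC}
Besag, J. and Clifford, P. (1989). Generalized Monte Carlo significance tests.
\emph{Biometrika} 76, 633--642.

\bibitem[Chen and Gao(2026)]{CG}
Chen, Y. T. and Gao, L. L. (2026). Selective inference for clustering under
unknown covariance. arXiv:2610.17458.

\bibitem[Chen and Witten(2022)]{CW}
Chen, Y. T. and Witten, D. M. (2022). Selective inference for $k$-means
clustering. arXiv:2203.15267.

\bibitem[Fithian et~al.(2014)]{FST}
Fithian, W., Sun, D. and Taylor, J. (2014). Optimal inference after model
selection. arXiv:1410.2597.

\bibitem[Gao et~al.(2024)]{GBW}
Gao, L. L., Bien, J. and Witten, D. (2024). Selective inference for hierarchical
clustering. \emph{J. Am. Statist. Assoc.} 119, 332--342.

\bibitem[Garey and Johnson(1979)]{GJ}
Garey, M. R. and Johnson, D. S. (1979). \emph{Computers and Intractability}.
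Freeman.

\bibitem[Gonz\'alez-Delgado et~al.(2023)]{GD}
Gonz\'alez-Delgado, J., Deronzier, M., Cort\'es, J. and Neuvial, P. (2023).
Post-clustering inference under dependence. arXiv:2310.11822.

\bibitem[Harrison(2012)]{Harrison}
Harrison, M. T. (2012). Conservative hypothesis tests and confidence intervals
using importance sampling. \emph{Biometrika} 99, 57--69.

\bibitem[Le Duy and Takeuchi(2021)]{DT}
Le Duy, V. N. and Takeuchi, I. (2021). More powerful conditional selective
inference for generalized lasso by parametric programming. arXiv:2105.04920.

\bibitem[Lloyd(1982)]{Lloyd}
Lloyd, S. (1982). Least squares quantization in PCM. \emph{IEEE Trans. Inform.
Theory} 28, 129--137.

\bibitem[Loftus and Taylor(2015)]{LT}
Loftus, J. R. and Taylor, J. E. (2015). Selective inference in regression models
with groups of variables. arXiv:1511.01478.

\bibitem[Markovic et~al.(2019)]{MTT}
Markovic, J., Taylor, J. and Taylor, J. (2019). Inference after black box
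selection. arXiv:1901.09973.

\bibitem[Roughgarden and Wang(2016)]{RW}
Roughgarden, T. and Wang, J. R. (2016). The complexity of the $k$-means method.
\emph{Proc. 24th European Symposium on Algorithms}.

\bibitem[Sood(2024)]{Sood}
Sood, A. (2024). Selective inference is easier with p-values. arXiv:2411.13764.

\bibitem[Yun and Barber(2023)]{YB}
Yun, Y.-J. and Barber, R. F. (2023). Selective inference for clustering with
unknown variance. arXiv:2301.12999.

\bibitem[Yun and He(2024)]{YH}
Yun, Y. and He, Y. (2024). Selective inference for multiple pairs of clusters
after $K$-means clustering. arXiv:2405.16379.

\end{thebibliography}

\appendix
\section{Appendix}
\numberwithin{equation}{section}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:lattice}}

Write $\Omega=\Sigma^{-1}$, $Y=\Gamma^\top X$, $Y_\perp=Y(I_q-dd^\top)$ and
\[
\tau^2=(d^\top\Omega d)^{-1},\qquad \eta=\tau^2(\Gamma^\top\mu-Y_\perp)\Omega d .
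\]
Almost surely $\phi>0$ and $y\ne0$. The column-centred data matrix is
$(\phi v+\Gamma y)d^\top+\Gamma Y_\perp$. Since $Y_\perp d=0$, its Gram matrix is
\begin{equation}\label{eq:gram}
(\phi v+\Gamma y)(\phi v+\Gamma y)^\top+\Gamma Y_\perp Y_\perp^\top\Gamma^\top .
\end{equation}
The pairwise distances therefore depend on $(\phi,y,Y_\perp)$ alone. The curve
\eqref{eq:curve} keeps $d$ and $Y_\perp$ fixed, and replaces $(\phi,y)$ by
\begin{equation}\label{eq:polar}
\phi(s)=\rho(1-e^{-s})^{1/2},\qquad y(s)=\rho e^{-s/2}\omega,\qquad
\text{where }\omega=\dir(y).
\end{equation}

\begin{lemma}\label{lem:law}
For any $\mu$ and $\Sigma$, the variables $\phi$ and $y$ are independent given
$(d,Y_\perp)$. Conditionally, $\phi$ has density proportional to
$t^{q-1}\exp\{-t^2/(2\tau^2)+t\,d^\top\Omega\zeta\}$ on $t>0$, and
$y\sim\cN(\eta,\tau^2I_m)$.
\end{lemma}

\begin{proof}
The vector $z\sim\cN(\zeta,\Sigma)$ is independent of $Y$. Polar coordinates give
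the stated density for $\phi$ given $d$. Given $z$, the rows of $Y$ are
independent $\cN(M_i,\Sigma)$ vectors, where $M=\Gamma^\top\mu$. Substitute
$Y_i=y_id+Y_{\perp,i}$ in their density. As a function of $y_i$, it is
proportional to
$\exp\{-y_i^2/(2\tau^2)+y_i(M_i-Y_{\perp,i})^\top\Omega d\}$. This gives the law
of $y$ given $(z,Y_\perp)$. The law of $(y,Y_\perp)$ given $z$ depends on $z$
only through $d$, which gives the independence.
\end{proof}

\begin{lemma}\label{lem:mix}
Fix $\tau>0$, $\eta\in\R^m$ and a Borel set $B$. Let $\phi\sim\tau\chi_q$ and
$y\sim\frac12\cN(\eta,\tau^2I_m)+\frac12\cN(-\eta,\tau^2I_m)$ be independent.
Define $\psel$ and $p_{h,J}$ using $\cS=\{s:(\phi(s),y(s))\in B\}$. For either
$p$-value,
\[
\pr\{p\le\alpha,\ (\phi,y)\in B\}\le\alpha\,\pr\{(\phi,y)\in B\}.
\]
Equality holds for $\psel$ if $\eta=0$.
\end{lemma}

\begin{proof}
The joint density of $(\phi,y)$ is proportional to
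$\phi^{q-1}e^{-\rho^2/(2\tau^2)}\cosh(\eta^\top y/\tau^2)$. Write
$\phi=\rho\sin\psi$ and $y=\rho\,\omega\cos\psi$. Given $(\rho,\omega)$, the
density of $\psi$ is proportional to
$\sin^{q-1}\psi\,\cos^{m-1}\psi\,\cosh(a\cos\psi)$, where
$a=\rho\,\eta^\top\omega/\tau^2$. We have $u=-2\log\cos\psi$ and
$du=2\tan\psi\,d\psi$. So $u$ has conditional density proportional to $w(s)f(s)$,
where $f(s)=\cosh(ae^{-s/2})$ is nonincreasing.

The set $\cS$ is a function of $(\rho,\omega)$, and $(\phi,y)\in B$ if and only if
$u\in\cS$. If $\cS$ is a null set, there is nothing to prove. Otherwise let
$\E_0$ denote expectation under the density proportional to $w$ on $\cS$. The
indicator $I=1\{\psel\le\alpha\}$ is nondecreasing in $u$, and $\E_0(I)=\alpha$. A
nondecreasing and a nonincreasing function of one variable have nonpositive
covariance. Hence
\[
\pr(\psel\le\alpha\mid\rho,\omega,u\in\cS)=\E_0(If)/\E_0(f)\le\alpha ,
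\]
with equality if $a=0$. Now average over $(\rho,\omega)$.

For the lattice, condition also on $u$ modulo $h$. Then $u$ takes values in a
fixed lattice, with probabilities proportional to $wf$. Under the weights $w$ on
the lattice points in $\cS$, the quantity $p_{h,\infty}$ is the upper tail
probability at $u$. So $1\{p_{h,\infty}\le\alpha\}$ is nondecreasing and has mean
at most $\alpha$, and the same argument applies. Finally,
$p_{h,J}\ge p_{h,\infty}$, because \eqref{eq:lattice} is nondecreasing in each
$b_j$ with $j\ge0$.
\end{proof}

Now suppose that $H_0$ holds, so that $\zeta=0$. Let $\cG$ be the $\sigma$-field
generated by $(dd^\top,Y_\perp)$. The vectors $d$ and $-d$ have the same law, and
the law of $Y_\perp$ given $d$ depends only on $dd^\top$. Hence, given $\cG$, the
two possible values of $d$ are equally likely. They give the same $\tau$ and
opposite values of $\eta$. By Lemma~\ref{lem:law}, the law of $(\phi,y)$ given
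$\cG$ is therefore of the form in Lemma~\ref{lem:mix}.

By \eqref{eq:gram}, given $\cG$, the event $X\in\cA$ has the form
$(\phi,y)\in B$. The set $B$ does not depend on the sign of $d$, and the set $\cS$
of Lemma~\ref{lem:mix} is the one in \eqref{eq:p}. Applying the lemma and
averaging over $\cG$ proves \eqref{eq:valid} for both $\psel$ and $p_{h,J}$.

If the rows of $\mu$ are equal and $\Sigma=\sigma^2I_q$, then $\Gamma^\top\mu=0$
and $Y_\perp\Omega d=0$. So $\eta=0$, and equality holds for $\psel$. Lastly,
\eqref{eq:lattice} requires a run of the procedure only when $-u/h<j<0$ or
$1\le j\le J$. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}

It is NP-hard to decide whether given integers $a_1,\ldots,a_k$ have a nonempty
subset with sum zero: append the negated target to an instance of subset sum
\citep{GJ}. We reduce from this problem. Notation introduced in this subsection
is local to it.

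\paragraph{Step 1: a threshold network.}
Let $\ell=2k+2$. The network has $V=2\ell+1$ units: workers
$g_1,\ldots,g_\ell$ and clocks $c_1,\ldots,c_{\ell+1}$. Put $N=3V+3$ and
$M=N/2-V$. All units are off at time $0$, and a unit that turns on stays on. If
$O$ is the set of units that are on at time $r$, then an off unit $i$ turns on at
time $r+1$ exactly when
\[
F_i(O)=\xi(M+|O|)+\beta_i+\sum_{j\in O}W_{ij}>0 .
\]
Here $\xi<1$ is a parameter, $W$ is symmetric with zero diagonal, and
$0<M+|O|\le N/2$. Weights that we do not specify are zero.

For $1\le j\le k$, the weights between workers are
\begin{gather*}
W(g_{2j-1},g_{2i-1})=-(M+3j-2)2^{-i}\quad(i<j),\qquad W(g_{2j},g_{2j-1})=-N,\\
W(g_{2k+1},g_{2j})=Na_j,\qquad W(g_{2k+2},g_{2j})=-Na_j .
\end{gather*}
Put $\tilde\beta(g_{2j-1})=-(M+3j-2)2^{-j}$ for $j\le k$, and $\tilde\beta=0$ for
the other workers. Let $L$ be an integer larger than
$N+|\tilde\beta(g_r)|+\sum_{r'}|W(g_r,g_{r'})|$ for every $r$, and let
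$L'=3L\ell+N$. Set
\begin{gather*}
\beta(g_r)=\tilde\beta(g_r)-L,\qquad W(g_r,c_r)=L,\qquad W(g_r,c_{r+1})=-L,\qquad
W(g_r,c_{\ell+1})=3L\ \ (r\le2k),\\
\beta(c_1)=0,\qquad \beta(c_r)=-L'\ \ (r\ge2),\qquad W(c_r,c_{r+1})=2L' .
\end{gather*}

If $\xi<0$, no unit ever turns on, because every $\beta_i\le0$. Suppose that
$\xi\in(0,1)$ is not a multiple of $2^{-k}$. By the choice of $L'$, clock $c_r$
turns on at time $r$. By the choice of $L$, among the times $0,\ldots,\ell$, the
field of worker $g_r$ can be positive only at time $r$. At that time the terms in
$L$ cancel, and all later workers are off.

We claim that, up to time $\ell+1$, worker $g_{2j-1}$ turns on if and only if the
$j$th binary digit $\xi_j$ of $\xi$ is $1$, and $g_{2j}$ turns on if and only if
$\xi_j=0$. By induction, $|O|=(2j-1)+(j-1)=3j-2$ at time $2j-1$. So the field of
$g_{2j-1}$ at that time is
\[
(M+3j-2)\Big(\xi-2^{-j}-\sum_{i<j}2^{-i}\xi_i\Big),
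\]
which is positive exactly when $\xi_j=1$. The claim for $g_{2j}$ follows from
$0<\xi(M+|O|)<N$. The same bound shows that $g_{2k+1}$ turns on exactly when
$\sum_{j:\xi_j=0}a_j\ge0$, and that $g_{2k+2}$ turns on exactly when this sum is
at most $0$.

At time $\ell+2$, the last clock turns on all of $g_1,\ldots,g_{2k}$ that are
still off. It does not help the last two workers. Therefore all units are on from
time $\ell+2$ if
\begin{equation}\label{eq:zero}
\sum_{j\le k:\ \xi_j=0}a_j=0 ,
\end{equation}
and otherwise some unit stays off for ever. None of the fields met by an off unit
is zero.

\paragraph{Step 2: simulation by Lloyd's algorithm.}
For an integer $t_0\ge2$, define the $V\times V$ matrix
\[
Q=\mathrm{diag}(D_i)+W-t_01_V1_V^\top,\qquad D_i=t_0N/2-\beta_i-\sum_jW_{ij}.
\]
Its row sums are $t_0M-\beta_i>t_0+1$. Choose $t_0$, of polynomial bit length, so
large that $t_0N/2>\max_i\sum_j|W_{ij}|$ and $Q$ is diagonally dominant. This is
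possible because $N/2>V$. Then $Q$ is a nonnegative combination of matrices
$bb^\top$, where each $b$ has one or two nonzero entries, equal to $\pm1$. The
coefficients are dyadic rationals, and every power of two is a sum of at most two
rational squares. So we can find, in polynomial time, rational vectors
$f_1,\ldots,f_V\in\R^{q-1}$ with $f_i^\top f_j=Q_{ij}$. The dimension $q$ grows
only logarithmically with $t_0$, so we may also assume that $t_0\ge q$.

For $t,\gamma>0$, define $N$ points $P_i\in\R^q$:
\begin{itemize}
\item one point $(t^{1/2},f_i)$ for each unit $i$;
\item an anchor $P_0=(t^{1/2},-\sum_if_i)$;
\item $2V+2$ fillers, half equal to $(t^{1/2}+\gamma,0)$ and half equal to
$(t^{1/2}-\gamma,0)$.
\end{itemize}
The data are the $n=2N$ points $\pm P_i$. Let $\C_1$ index the points $P_i$ and
$\C_2$ the points $-P_i$. Start the algorithm from $P_0$ and $-P_0$, with
$T=\ell+2$. Write $\xi=t-t_0$, and assume that $\xi<1$.

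If $\gamma>t^{1/2}$, the fillers of $\C_1$ and $\C_2$ interlace on a line. No
hyperplane separates them, so the algorithm cannot return $\{\C_1,\C_2\}$.

Suppose that $\gamma<t^{1/2}$. By symmetry, the first cluster always has the form
$\{\epsilon_iP_i\}$ for signs $\epsilon_i$. Initially
$\epsilon_i=\mathrm{sign}(P_i^\top P_0)$, and each iteration replaces
$\epsilon_i$ by the sign of $P_i^\top\sum_j\epsilon_jP_j$. Call a unit on if its
sign is $+1$. Initially the anchor and the fillers have sign $+1$, and every unit
is off, since $t-(Q1_V)_i<0$.

Suppose that the anchor and the fillers have sign $+1$. Let $O$ be the set of on
units, and let $\iota\in\{0,1\}^V$ indicate the off units. Then
\[
\sum_j\epsilon_jP_j=2\Big(t^{1/2}(M+|O|),\ -\sum_j\iota_jf_j\Big).
\]
Its inner product with each filler is positive. So is its inner product with the
anchor, because $Q$ has positive row sums. Half of its inner product with the
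point of unit $i$ is
\[
t(M+|O|)-(Q\iota)_i=F_i(O)+D_i(1-\iota_i).
\]
For an off unit this is $F_i(O)$. For an on unit and $\xi>0$, it is at least
$t_0N/2-\sum_j|W_{ij}|>0$. Thus Lloyd's algorithm simulates the network.

Consequently, for $t<t_0+1$ and apart from boundary cases, the output is
$\{\C_1,\C_2\}$ if and only if $\gamma<t^{1/2}$, $\xi\in(0,1)$ and \eqref{eq:zero}
holds. In that case $\C_1$ always receives the first label.

\paragraph{Step 3: the $p$-values.}
Here $d$ is the first coordinate vector, $\phi^2=nt$ and $\|y\|^2=2n\gamma^2/3$.
The line defining $p_{\mathrm{ideal}}$ varies $t$ with $\gamma$ fixed. The curve
\eqref{eq:curve} varies $t$ with $\bar t=t+2\gamma^2/3$ fixed. On each of them,
the boundary cases in Step 2 are finite in number.

Let $t_*=t_0+1-2^{-k}$ and $\varepsilon=\alpha2^{-k-1}$. For the observed data,
choose rational $t_{\mathrm{obs}}^{1/2}$ and $\gamma$, of polynomial bit length,
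such that
\[
0<t_{\mathrm{obs}}-t_*\le\alpha\varepsilon/(8m),\qquad
\varepsilon\le2\gamma^2/3\le2\varepsilon .
\]
Set $\sigma^2=n\varepsilon/2$. Then $\bar t<t_0+1$, and on both curves
$\gamma<t^{1/2}$ whenever $t>t_0$. The interval $(t_*,t_0+1)$ corresponds to the
empty sum in \eqref{eq:zero}, so the observed clusters are $\C_1$ and $\C_2$.

Each $p$-value is the upper tail probability at $t_{\mathrm{obs}}$ of a density
$\pi$, truncated to the selected values of $t$. For $p_{\mathrm{ideal}}$ and
$\psel$ respectively,
\[
\pi(t)\propto t^{q/2-1}e^{-t/\varepsilon},\qquad
\pi(t)\propto t^{q/2-1}(\bar t-t)_+^{m/2-1}.
\]
Since $t_0\ge q\ge2$ and $m\ge4$, differentiating $\log\pi$ shows the following in
both cases:
\begin{itemize}
\item[(a)] $\pi$ is nonincreasing on $[t_0,\infty)$, and
$\int_{t_{\mathrm{obs}}}^\infty\pi\le2\varepsilon\pi(t_*)$;
\item[(b)] on $[t_*,t_{\mathrm{obs}}+\varepsilon/m]$ we have
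$(\log\pi)'\ge-m/\varepsilon$, and hence $\pi\ge e^{-2}\pi(t_*)$.
\end{itemize}

If a nonempty zero-sum subset exists, then an interval of length $2^{-k}$ inside
$(t_0,t_*)$ is selected. By (a), the $p$-value is at most
$2\varepsilon2^k=\alpha$. If none exists, the selected mass below
$t_{\mathrm{obs}}$ is at most $\alpha\varepsilon\pi(t_*)/(8m)$. By (b), the
selected mass above $t_{\mathrm{obs}}$ is at least $\varepsilon\pi(t_*)/(8m)$. The
$p$-value is then at least $1/(1+\alpha)\ge1-\alpha$. \qed

\subsection{Proof of Propositions~\ref{prop:affine} and \ref{prop:spherical}}

For Proposition~\ref{prop:affine}, let $\cG$ be generated by $(dd^\top,Y_\perp)$
as before. The residual $\tilde y$ is the projection of $y$ onto the orthogonal
complement of the column space of $Y_\perp$. This subspace is $\cG$-measurable
and almost surely has dimension $n-q-1$. So, given $\cG$, the pair
$(\phi,\tilde y)$ has the law in Lemma~\ref{lem:mix}, with $\eta$ replaced by its
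projection.

The centred data matrix has rank $q$, and its column space is spanned by
$\phi v+\Gamma\tilde y$ and the columns of $\Gamma Y_\perp$. Two such matrices
with the same column space differ by an invertible linear map of the features.
Given $\cG$, membership in $\cA$ is therefore a function of $(\phi,\tilde y)$, and
Lemma~\ref{lem:mix} applies. If $\Gamma^\top\mu=0$, then
$\eta=-\tau^2Y_\perp\Omega d$ has projection zero, which gives uniformity.

For Proposition~\ref{prop:spherical}, the projection $P$ almost surely has rank
$q-K+2\ge1$. Put $H=I_q-2P$. Let $\cG$ be generated by $\Gamma_B^\top X$,
$\Gamma_W^\top X(I_q-P)$ and the unordered pair $\{d,Hd\}$, whose two elements are
almost surely distinct. Choose one element $d_0$ in a $\cG$-measurable way. Let
$\epsilon=1$ if $d=d_0$, and $\epsilon=-1$ otherwise.

Under $H_0$, the vector $z\sim\cN(0,\sigma^2I_q)$, the matrix $\Gamma_B^\top X$
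and the matrix $\Gamma_W^\top X$ are independent, and the last has independent
entries. So $\epsilon$, $\phi$ and $y$ are independent given $\cG$. The sign
$\epsilon$ is uniform, $\phi\sim\sigma\chi_q$, and $y$ is Gaussian on an
$m$-dimensional space, with mean $\Gamma_W^\top\mu P$ and covariance
$\sigma^2I_m$.

The map $X\mapsto XH$ preserves distances and the generators of $\cG$, and sends
$(\epsilon,\phi,y)$ to $(-\epsilon,\phi,-y)$. Given $\cG$, membership in $\cA$ is
therefore a function of $(\phi,\epsilon y)$, and Lemma~\ref{lem:mix} applies to
this pair. If $\mu$ is constant on each cluster, then $\Gamma_W^\top\mu=0$, which
gives uniformity. \qed

\subsection{Proof of Theorem~\ref{thm:power} and Corollary~\ref{cor:power}}

Condition on $(d,Y_\perp,\rho,\omega)$ and on the column means of $X$. This fixes
the curve $x'(\cdot)$ and the set $\cS$. Let $s_*=\log(1+r)$. Let $\mathcal{B}$ be
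the set of $s\in\cS\cap[s_*,\infty)$ such that the $p$-value of the data set
$x'(s)$ exceeds $\alpha$. We show that $\mathcal{B}$ is short, and that $u$ is
unlikely to fall in any short set.

\paragraph{Step 1: the length of $\mathcal{B}$.}
Put $c=m/4$. For $s\ge s_*$, since $r\ge2q/m$,
\begin{equation}\label{eq:slope}
(\log w)'(s)=-\frac m2+\frac{q-2}{2(e^s-1)}\le-c .
\end{equation}
For $\psel$, let $G(s)=\int_{\cS\cap[s,\infty)}w$. By \eqref{eq:slope},
$G(s)\le w(s)/c$ for $s\ge s_*$. Hence $-(\log G)'=w/G\ge c$ almost everywhere on
$\mathcal{B}$. On the interval where $G>\alpha G(0)$, the function $\log G$ falls
by at most $\log(1/\alpha)$. So $\mathcal{B}$ has Lebesgue measure at most
$\log(1/\alpha)/c$.

For $p_{h,J}$, fix a residue class modulo $h$. Consider a point $s\ge s_*$ of
$\cS$ in this class, and suppose that $k$ points of $\cS$ in the class lie in
$[s_*,s)$. By \eqref{eq:slope}, the numerator of \eqref{eq:lattice} is at most
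$w(s)/(1-e^{-ch})$. The remaining terms of the denominator sum to at least
\[
w(s)\sum_{i=1}^ke^{chi}=w(s)\,\frac{e^{chk}-1}{1-e^{-ch}} .
\]
Thus $p_{h,J}\le e^{-chk}$, and the class contains at most
$1+\log(1/\alpha)/(ch)$ points of $\mathcal{B}$. Integrating over the classes,
$\mathcal{B}$ has measure at most $h+\log(1/\alpha)/c$. For both $p$-values,
therefore,
\begin{equation}\label{eq:length}
|\mathcal{B}|\le\{1+4\log(1/\alpha)\}/m .
\end{equation}

\paragraph{Step 2: the density of $u$.}
By Lemma~\ref{lem:law} and the change of variables in Lemma~\ref{lem:mix}, the
conditional density of $u$ is
\[
g(s)\propto w(s)\exp\{\phi(s)\,d^\top\Omega\zeta+\eta^\top y(s)/\tau^2\}.
\]
It is smooth and tends to zero at infinity, so
$\sup_{s\ge s_*}g(s)\le\int_{s_*}^\infty|g'|$. Taking expectations,
\begin{equation}\label{eq:score}
\E\Big\{\sup_{s\ge s_*}g(s)\Big\}\le\E\big[|(\log g)'(u)|\,1\{R\ge r\}\big].
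\end{equation}
By \eqref{eq:polar}, $\phi'(u)=\phi/(2R)$ and $y'(u)=-y/2$. Also
$z^\top\Omega z=\phi^2/\tau^2=R\|y\|^2/\tau^2$. Write $y=\eta+\tau\epsilon$, where
$\epsilon\sim\cN(0,I_m)$ is independent of $(z,Y_\perp)$. Then
\begin{align*}
2(\log g)'(u)&=-m+\frac{q-2+z^\top\Omega\zeta}{R}-\frac{\eta^\top y}{\tau^2}\\
&=(\|\epsilon\|^2-m)+\frac{\eta^\top\epsilon}{\tau}
+\frac{q-2-z^\top\Omega(z-\zeta)}{R}.
\end{align*}

We bound the expected absolute value of each term on the event $R\ge r$. The
first contributes at most $(2m)^{1/2}$. For the second, on this event
\[
\|\eta\|/\tau\le\|y\|/\tau+\|\epsilon\|\le(z^\top\Omega z/r)^{1/2}+\|\epsilon\| .
\]
Since $\E\{(\dir(\eta)^\top\epsilon)^2\}\le1$ and
$\E(z^\top\Omega z)\le\Lambda^2$, the Cauchy--Schwarz inequality bounds its
contribution by $\Lambda r^{-1/2}+m^{1/2}$. For the third,
$z^\top\Omega(z-\zeta)$ has mean $q$ and variance $2q+\zeta^\top\Omega\zeta$, so
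it contributes at most $\Lambda/r$. Hence \eqref{eq:score} is at most
$\frac12\{\frac52m^{1/2}+\Lambda(r^{-1/2}+r^{-1})\}$.

The event $\{X\in\cA,\ p>\alpha,\ R\ge r\}$ is the event $\{u\in\mathcal{B}\}$.
Its probability is at most $\E\{|\mathcal{B}|\sup_{s\ge s_*}g(s)\}$. Combining
this with \eqref{eq:length} proves the theorem.

\paragraph{Proof of the corollary.}
Since $\|\nu\|^2\le2/(\kappa n)$, we have
$\kappa^3\delta^2n/2\le\|\zeta\|^2\le\delta^2n$. By Chebyshev's inequality, except
with probability $O(1/n)$,
\[
\phi\ge\|\zeta\|/2,\qquad
\|y\|\le\|Y\|\le\delta n^{1/2}+(2n\,\mathrm{tr}\,\Sigma)^{1/2}.
\]
As $\delta\ge1$, it follows that $\pr(R<r)=O(1/n)$ for some $r>0$ depending only
on $(q,\Sigma,\kappa)$. Moreover $\Lambda=O(\delta n^{1/2})$. Apply the theorem
when $m\ge2q/r$, and enlarge $C$ to cover smaller $n$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $\lambda=n^{1/2}$ and $l=\log\{1/(2\alpha)\}/\lambda\le1$. Take
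$\cA=\{x:\lambda\le\phi\le\lambda+l\}$. This is distance-based, because
$\phi^2=-\frac12\sum_{i,i'}v_iv_{i'}\|x_i-x_{i'}\|^2$. The alternatives in the
statement are $\mu=\lambda ve^\top$.

Draw $e$ uniformly from the unit sphere. The likelihood ratio of the resulting
mixture to $\mu=0$ is proportional to $\E\{\exp(\lambda\phi e_1)\}$, where the
expectation is over $e$. Its logarithm is $\lambda$-Lipschitz in $\phi$, so it
varies by a factor of at most $e^{\lambda l}=1/(2\alpha)$ over $\cA$. The
conditional power under the mixture is therefore at most $1/2$. Since
$\pr(X\in\cA)$ does not depend on $e$, the conditional power is at most $1/2$ for
some $e$.

For this $e$, write $\phi^2=(\lambda+\xi)^2+\xi'$, where $\xi\sim\cN(0,1)$ and
$\xi'\sim\chi^2_{q-1}$ are independent. Since $\lambda\ge2q$, Markov's inequality
gives $\pr(\xi'\le\lambda)\ge1/2$. When $\xi'\le\lambda$, the event $\cA$ holds
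for all $\xi$ in a subinterval of $[-1,1]$ of length at least $l$. The standard
normal density exceeds $0.24$ there, so $\pr(X\in\cA)\ge0.12\,l$. The probability
of selecting and not rejecting is thus at least $0.06\,l\ge l/18$. \qed

\subsection{Proof of Proposition~\ref{prop:three}}

Use the orthonormal coordinates
\[
z=\frac{x_1+x_2-2x_3}{\surd6},\qquad b=\frac{x_1-x_2}{\surd2},\qquad
c=\frac{x_1+x_2+x_3}{\surd3},\qquad x_4 .
\]
Let $\mathcal{E}=\{x_4-c/\surd3>10(z^2+b^2)^{1/2}\}$, on which $x_4$ lies far to
the right of the other points. We ignore ties.

On $\mathcal{E}$, observation $4$ first joins the rightmost of the other three.
At the next iteration that rightmost observation leaves to join the middle one.
At the second iteration, the middle observation moves to the leftmost cluster if
it is closer to that centroid. Nothing changes afterwards. So the final labels
are $(2,2,3,1)$ exactly when $x_3<x_2<x_1$ and $x_1-x_2<2(x_2-x_3)$. That is,
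\[
\cA\cap\mathcal{E}=\{0<b<\surd3\,z/2\}\cap\mathcal{E}.
\]

(i) The test of \citet{YB} conditions on $c$, $x_4$, $z^2+b^2$ and the signs of
$z$ and $b$. On $\cA\cap\mathcal{E}$ its $p$-value is
$\arctan(b/z)/\arctan(\surd3/2)$. Take $\sigma=1$ and $\mu=(-L,L,0,D)^\top$, which
satisfies $H_0$. As $D\to\infty$, the conditional law of $(b,z)$ given $\cA$ tends
to its law given $0<b<\surd3\,z/2$. Now let $L\to\infty$. Given $b>0$, we have
$b\to0$ in probability, while $z\sim\cN(0,1)$ is independent of $b$. So the
$p$-value tends to zero in conditional probability.

If observation $4$ is deleted, the same calculation applies to $\psel$ and the
event $\{0<b<\surd3\,z/2\}$, which is not distance-based. This proves the remark
after the proposition.

(ii) Let $P_0$ be the null distribution with $\sigma=\Delta$, under which
$(z,b,c,x_4)$ has mean $(0,-\Delta^2,0,D)$. Let $P_1$ be the following mixture of
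alternatives with $\sigma=1$. The mean of $b$ is zero. The means of $c$ and $x_4$
are drawn from $\cN(0,\Delta^2-1)$ and $\cN(D,\Delta^2-1)$. The mean $\zeta$ of
$z$ is drawn from $\cN(0,\Delta^2-1)$ conditioned on $\zeta\ge\Delta$. These draws
are independent.

The four coordinates are independent under both laws, and $(c,x_4)$ has the same
distribution under both. The density of $z$ under $P_1$ is at most
$1/\pr\{\cN(0,1)\ge2/\surd3\}<8.1$ times its density under $P_0$. Under
$P_0(\cdot\mid b>0)$, the density of $b$ on $(0,\infty)$ is at least
$\exp(-b-b^2/8)$, which exceeds the standard normal density. Hence
$P_1(B,\,b>0)\le8.1\,P_0(B\mid b>0)$ for every event $B$.

Validity gives $P_0(\text{reject},\cA)\le\alpha P_0(\cA)\le
\alpha\{P_0(b>0)+P_0(\mathcal{E}^c)\}$. Therefore
\[
P_1(\text{reject},\cA)\le P_1(\mathcal{E}^c)
+8.1\,\alpha\Big\{1+\frac{P_0(\mathcal{E}^c)}{P_0(b>0)}\Big\}\to8.1\,\alpha
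\qquad(D\to\infty).
\]
Meanwhile, since $\zeta\ge2$,
\[
P_1(\cA)\to P_1(0<b<\surd3\,z/2)\ge\tfrac12-\pr\{\cN(0,7/4)>\surd3\}>0.4 .
\]
Taking $D$ large completes the proof. \qed

\end{document}
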